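\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\med}{med}

\title[Split trees without a finite minimiser]
{Height and diameter of split trees without a finite minimiser, with an application to digital search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

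\begin{document}

\begin{abstract}
The height $H_n$ of a split tree with $n$ balls and split vector $P$ is asymptotic to $c_\star\log n$, where $c_\star=\inf_{\beta>1}\beta/(-\log\E\sum_iP_i^\beta)$. It is known up to a tight error when this infimum is attained. We treat all the remaining split laws and prove that $H_n=\lfloor a_n-c_\star\Lambda_n+o_{\Pp}(1)\rfloor$. Here $a_n$ solves an explicit one-dimensional minimisation problem, and $\Lambda_n$ is given by an additive martingale limit. The shift $\Lambda_n$ converges to a finite limit except for certain critical laws, for which we find its rate of divergence. The height and the diameter are always tight around deterministic sequences. For digital search trees built from any memoryless source, we obtain concentration of the height on two explicit values, and the same for the longest Lempel--Ziv phrase. Two-point concentration and a Poisson approximation for the law of the height are also proved for all finite-energy sources, which include Markov chains with positive transition probabilities.
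\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zhang~\cite{Zhang} recently found the first-order height of every split tree with one ball per vertex. Its constant is an infimum over an exponent $\beta>1$. When the infimum is attained, he also located the height and the diameter up to tight errors. This leaves out the digital search trees, which are the split trees with a deterministic split vector and also the parsing trees of the Lempel--Ziv algorithm.

The first-order height of a digital search tree was found by Pittel~\cite{Pittel} in 1985. For unbiased binary digits, Drmota, Fuchs, Hwang and Neininger~\cite{DFHN} proved that the height is concentrated on two values. For biased digits we know of no earlier proof even of a second-order term.

In this paper we determine the height for every split law for which the infimum is not attained, with an error $o_{\Pp}(1)$ inside an integer part. There is no moment, regularity or bounded-degree assumption. Together with~\cite{Zhang}, this locates the height and the diameter up to $O_{\Pp}(1)$ for all split laws. The correction to $c_\star\log n$ is a negative multiple of $\log\log n$ in the attained case. Here it is positive, and its order ranges from $\log\log n$ to $\sqrt{\log n}$.

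\subsection{Split trees}

Let $P=(P_i)_{i\ge1}$ be a random probability vector and put $M=\max_iP_i$. Each finite word $u$ over $\{1,2,\dots\}$ is a vertex, with depth $|u|$ and children $ui$, and carries an independent copy $P(u)$ of $P$. These copies generate the \emph{environment} $\cE$. Balls enter successively at the root $\varnothing$. From an occupied vertex $u$ a ball passes to $ui$ with probability $P_i(u)$, and it settles as soon as it finds an empty vertex. We write $H_n$ and $D_n$ for the height and the diameter of the tree formed by the first $n$ balls~\cite{Devroye,Janson}. The masses are defined by $\mu(\varnothing)=1$ and $\mu(ui)=\mu(u)P_i(u)$, and $\mu_h^\star=\max_{|u|=h}\mu(u)$. Set
\[
 L(\beta)=\E\sum_iP_i^\beta,\qquad \kappa(\beta)=\log L(\beta),\qquad
 c_\star=\inf_{\beta>1}\frac{\beta}{-\kappa(\beta)}.
\]
Let $p$ be the essential supremum of $M$, and let
\[
 \ell=-\log p,\qquad N=\#\{i:P_i=p\},\qquad \nu=\E N .
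\]
Suppose that $\Pp(M<1)>0$. By~\cite[Theorem~1.2 and Lemma~4.1]{Zhang}, $H_n/\log n\to c_\star$, and the infimum is attained exactly when $\nu<1$. Our assumption is therefore
\begin{equation}\label{eq:A}
 \Pp(M<1)>0\qquad\text{and}\qquad\nu\ge1 .
\end{equation}
It implies that $p<1$ and $c_\star=1/\ell$.

\subsection{Height and diameter when the infimum is not attained}

For large real $n$, define
\begin{equation}\label{eq:an}
 a_n=\inf_{\beta>1}\ \frac{\beta}{-\kappa(\beta)}
 \Bigl(\log\frac{\e n}{\beta}+\frac{\ell(\beta-1)}2\Bigr).
\end{equation}
This infimum is attained at a unique point $\beta_n$, and $\beta_n\to\infty$ (Section~\ref{sec:scales}). For every $\beta\ge1$, the martingale limit
\[
 W(\beta)=\lim_{h\to\infty}L(\beta)^{-h}\sum_{|u|=h}\mu(u)^\beta
\]
is almost surely positive (Lemma~\ref{lem:L2}). We put $\Lambda(\beta)=-\beta^{-1}\log W(\beta)$. The notation $H_n=\lfloor X_n+o_{\Pp}(1)\rfloor$ means that $\Pp(\lfloor X_n-\eps\rfloor\le H_n\le\lfloor X_n+\eps\rfloor)\to1$ for every $\eps>0$.

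\begin{theorem}[Height and diameter]\label{thm:main}
Under~\eqref{eq:A}, as $n\to\infty$,
\begin{equation}\label{eq:main}
 H_n=\bigl\lfloor a_n-c_\star\Lambda(\beta_n)+o_{\Pp}(1)\bigr\rfloor .
\end{equation}
If $b_n=a_n-c_\star\med\Lambda(\beta_n)$, where $\med$ denotes a median, then
\[
 H_n=b_n+O_{\Pp}(1),\qquad D_n=2b_n+O_{\Pp}(1).
\]
There are $c,C>0$ such that $c\log\log n\le b_n-c_\star\log n\le C\sqrt{\log n}$ for large $n$.
\end{theorem}

We next describe the shift. The sequence $S_h^\star=\log(p^h/\mu_h^\star)$ is non-decreasing, and we call its limit $S_\infty^\star\in[0,\infty]$. The split law is called \emph{critical} if $\nu=1$ and $N$ is not almost surely constant. For a critical law, let
\[
 G(x)=\E\,\#\{i:p\e^{-x}\le P_i<p\},\qquad
 g(u)=\inf\{x>0:G(x)\ge\e^{-u}\}.
\]
The function $g$ is non-increasing and eventually finite. Fix $u_0\ge1$ with $g(u_0)<\infty$ and set
\[
 I(z)=\frac1{\log2}\int_{u_0}^z\frac{g(u)}u\,du .
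\]

\begin{theorem}[The random shift]\label{thm:shift}
Assume~\eqref{eq:A}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If the law is not critical, or if it is critical and $I(\infty)<\infty$, then $S_\infty^\star<\infty$ almost surely and
\[
 H_n=\bigl\lfloor a_n-c_\star S_\infty^\star+o_{\Pp}(1)\bigr\rfloor .
\]
\item If the law is critical and $I(\infty)=\infty$, then $S_\infty^\star=\infty$ almost surely and
\[
 H_n=a_n-(c_\star+o_{\Pp}(1))\,I(\log\log n).
\]
\end{enumerate}
\end{theorem}

If $M$ is constant, then $N\ge1$ and $S_\infty^\star=0$. In that case $H_n=\lfloor a_n+o_{\Pp}(1)\rfloor$, however random the other coordinates are. Thus the height is concentrated on two consecutive integers, and on a single one when $a_n$ stays away from the integers.

\subsection{Digital search trees and other examples}

A deterministic vector $P$ gives the digital search tree built from independent words whose letters are i.i.d.\ with law $P$.

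\begin{corollary}[Height of digital search trees]\label{cor:dst}
Let $P$ be deterministic with $p<1$, and put $x=\log_{1/p}n$. Then $H_n=\lfloor a_n+o_{\Pp}(1)\rfloor$. If $\nu\ge2$ and $\alpha=\log_{1/p}\nu$, then
\begin{equation}\label{eq:dst2}
 a_n=x+\sqrt{2\alpha x}-\frac{\log(2\alpha x)}{2\ell}+\alpha+\frac1\ell-\frac12+o(1).
\end{equation}
If $\nu=1$, let $q$ be the second largest coordinate, $\omega$ its multiplicity, and $\Delta=\log(p/q)$. Then
\begin{equation}\label{eq:dst1}
 a_n=x+\frac1{2\Delta}\log\frac{2\e\Delta\omega x}{\ell}
 -\Bigl(\frac1{2\Delta}+\frac1\ell\Bigr)\log\frac{\log x}{\Delta}
 +\frac1\ell-\frac12+o(1).
\end{equation}
If the alphabet is finite and $P$ has entropy $\mathsf h$, then the longest phrase in the Lempel--Ziv 1978 parsing of $m$ i.i.d.\ letters has length $\lfloor a_{\mathsf hm/\log m}+o_{\Pp}(1)\rfloor$.
\end{corollary}

For biased binary digits the second-order term is therefore $\frac12\log_{p/q}\log n$. For $P=(\frac12,\frac12)$, formula~\eqref{eq:dst2} agrees with~\cite[Theorem~3]{DFHN}, where the height includes one further level of external nodes.

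The next result describes how the probability is shared between the two values. It also applies to dependent letters. A \emph{source} is a law on infinite words over a finite alphabet with at least two letters, and $\mu(u)$ then denotes the probability of the prefix $u$. Each ball follows an independent word. The source has \emph{finite energy} if, for some $\gamma>0$, we have $\mu(u')\ge\gamma\mu(u)$ whenever $u'$ is obtained from $u$ by changing one letter. Stationarity is not required. Examples are Markov chains with positive initial and transition probabilities, and hidden Markov chains with positive emission probabilities. For a source, $\cE$ is trivial.

With i.i.d.\ standard exponential variables $E_v$, independent of $\cE$, let
\[
 \lambda_h(t)=\sum_{|u|=h}\Pp\Bigl(\sum_{v\preceq u}\frac{E_v}{\mu(v)}\le t\Bigm|\cE\Bigr),
 \qquad k_n=\min\{k:n\mu_k^\star\le1\}.
\]
Here $v\preceq u$ means that $v$ is a prefix of $u$.

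\begin{theorem}[Poisson approximation and two-point concentration]\label{thm:poisson}
Consider a split tree satisfying~\eqref{eq:A}, or the digital search tree of a finite-energy source. Then, in probability, $H_n-k_n\to\infty$ and
\begin{equation}\label{eq:poisson}
 \sup_{h\ge k_n}\bigl|\Pp(H_n<h\mid\cE)-\e^{-\lambda_h(n)}\bigr|\longrightarrow0 .
\end{equation}
Moreover, $\Pp(H_n\in\{h_n-1,h_n\})\to1$, where
\[
 h_n=\min\{h\ge k_n:\lambda_h(n)\lambda_{h+1}(n)\le1\}.
\]
\end{theorem}

For a source, $h_n$ is deterministic. We do not give an expansion of it when the letters are dependent.

\begin{example}[All intermediate powers]
Let $\theta>0$, let $\Pp(X\le x)=(10x)^\theta$ for $0\le x\le\frac1{10}$, and take $P=(\frac25,\frac25\e^{-X},\frac35-\frac25\e^{-X})$. Then $H_n=\lfloor a_n+o_{\Pp}(1)\rfloor$. The function $\psi(\beta)=\kappa(\beta)+\ell\beta$ satisfies $\psi\asymp\beta|\psi'|\asymp\beta^{-\theta}$. By~\eqref{eq:foc}, \eqref{eq:orders} and~\eqref{eq:inverse} below, $a_n-c_\star\log n\asymp(\log n)^{1/(2+\theta)}$. Every exponent in $(0,\frac12)$ occurs.
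\end{example}

\begin{example}[The function $L$ does not determine the centering]
The deterministic vector $(\frac12,\frac14,\frac14)$ has the same function $L$ as the random vector that equals $(\frac12,\frac12)$ or $(\frac14,\frac14,\frac14,\frac14)$ with equal probabilities. The second law is critical, with $I(z)=\log z+O(1)$. With $x=\log_2n$, the two heights are, respectively,
\[
 x+\tfrac12\log_2x-\tfrac32\log_2\log x+O_{\Pp}(1)
 \quad\text{and}\quad
 x+\tfrac12\log_2x-(\tfrac52+o_{\Pp}(1))\log_2\log x .
\]
In the attained case, by contrast, the centering depends only on $L$.
\end{example}

\subsection{Related work}

The closest work is that of Zhang, who proves $H_n=c_\star\log n-\frac{3c_\star}{2\beta_\star}\log\log n+O_{\Pp}(1)$ when a minimiser $\beta_\star$ exists~\cite[Theorem~1.3]{Zhang}. His lower bound follows a single vertex of maximal mass. Under~\eqref{eq:A} the height comes from a different event. Among a very large number of small subtrees, one receives about $\beta_n$ balls, and these balls happen to form a path.

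Exponential clocks for digital search trees go back to Aldous and Shields~\cite{AS}, who mention the possibility of two-point concentration in the symmetric binary case. This was derived heuristically by Knessl and Szpankowski~\cite{KS} and proved analytically in~\cite{DFHN}. For biased digits, Drmota and Szpankowski~\cite{DS} studied the expected profile. Drmota, Magner and Szpankowski~\cite{DMS} showed that the related PATRICIA trie has height $\log_{1/p}n+\frac12\log_{p/q}\log n+o(\log\log n)$. They remark that, to their knowledge, nothing beyond the leading term was available for asymmetric digital search trees. The choice of a saddle point in their Mellin integral resembles the minimisation in~\eqref{eq:an}.

The additive martingale is that of Biggins~\cite{Biggins}; see~\cite{BK} for its decomposition along stopping lines. Bramson~\cite{Bramson} discovered the iterated-logarithm delay of a branching random walk whose zero steps form a critical tree. Lemma~\ref{lem:levels} is a version of his result, proved here because our displacements may be dependent and infinite in number. The tightness argument in Lemma~\ref{lem:W} follows the idea of Dekking and Host~\cite{DH}.

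\subsection{Organization}

Section~\ref{sec:prelim} introduces the clocks, the weights and the optimal exponent. Section~\ref{sec:env} studies $W(\beta)$ for large $\beta$ and cuts the tree into many subtrees of small weight. In Section~\ref{sec:height} we estimate the probability that one such subtree is unusually tall, and deduce Theorems~\ref{thm:main} and~\ref{thm:shift} and Corollary~\ref{cor:dst}. Section~\ref{sec:poisson} proves Theorem~\ref{thm:poisson}.

\section{Clocks, weights and scales}\label{sec:prelim}

We assume~\eqref{eq:A} until the end of Section~\ref{sec:height}, and discard the vertices of zero mass. Since $p<1$, every vertex has at least two children. The parent of $u$ is $u^-$. Unless stated otherwise, the positive constants $c,C$ depend only on the split law. ``With high probability'' means with probability tending to one.

\subsection{Exponential clocks}

Let the balls arrive at the points $\Gamma_1<\Gamma_2<\cdots$ of a Poisson process of rate one. Given $\cE$, the empty vertices $v$ with an occupied parent are filled independently, at rates $\mu(v)$. Hence $u$ is filled at time
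\[
 \tau(u)=\sum_{v\preceq u}\frac{E_v}{\mu(v)},
\]
where the \emph{clocks} $E_v$ are i.i.d.\ standard exponential variables independent of $\cE$. We set $\tau(\varnothing^-)=0$ and $T_h=\min_{|u|=h}\tau(u)$. Then
\begin{equation}\label{eq:clocks}
 \{H_n\ge h\}=\{T_h\le\Gamma_n\},\qquad
 \E[\tau(u)\mid\cE]\le\frac1{(1-p)\mu(u)} .
\end{equation}
The variable $T_r^v=\mu(v)\min_{|w|=r}(\tau(vw)-\tau(v^-))$ is a copy of $T_r$. It depends only on the splits and clocks in the subtree of $v$.

Let $Y$ be a sum of $j$ independent exponential variables with rates $r_1,\dots,r_j$. Bounding and rescaling their joint density gives
\begin{equation}\label{eq:exp}
 \Pp(Y\le t)\le\frac{t^j}{j!}\prod_{i=1}^jr_i,\qquad
 \Pp(Y\le st)\ge s^j\,\Pp(Y\le t)\quad(0\le s\le1).
\end{equation}

\subsection{The associated branching random walk}

Put $\xi_i=\log(p/P_i)\ge0$ and $S(u)=\log(p^{|u|}/\mu(u))$. Then $S$ is a branching random walk with displacements $\xi_i$, and $S_h^\star=\min_{|u|=h}S(u)$. We will often use the identity $\sum_i\e^{-\xi_i}=1/p$. For $\beta\ge1$ let
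\[
 \phi(\beta)=\E\sum_i\e^{-\beta\xi_i},\qquad
 \psi(\beta)=\log\phi(\beta)=\kappa(\beta)+\ell\beta .
\]
Let $\Pi$ be the intensity measure of the displacements. The measure $\Pi-\delta_0$ is positive because $\nu\ge1$, and non-zero because $\phi(1)=1/p>1$. Thus $\psi$ is convex and non-increasing, and $0<\psi\le\ell$. Moreover,
\begin{equation}\label{eq:psi-lower}
 \psi(\beta)\ge c_x\e^{-x\beta}\quad\text{for some $c_x>0$, whenever }(\Pi-\delta_0)([0,x])>0 .
\end{equation}
Write $\phi_r(\beta)=\int x^r\e^{-\beta x}(\Pi-\delta_0)(dx)$. By the Cauchy--Schwarz inequality, $\phi_{r+1}/\phi_r$ is non-increasing on $(1,\infty)$, with the convention $0/0=0$. Hence, for $\beta\ge2$,
\begin{equation}\label{eq:ratios}
 \psi\asymp\phi_0,\qquad|\psi'|\asymp\phi_1,\qquad
 |\psi'|\le C\psi,\qquad \phi_2+\phi_3\le C|\psi'| .
\end{equation}
The \emph{weight} of a vertex is
\[
 w_v=\mu(v)^\beta L(\beta)^{-|v|}=\e^{-\beta S(v)-|v|\psi(\beta)} .
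\]
Weights decrease along paths. Let $W_h=\sum_{|v|=h}w_v$. Set $V(\beta)=\ell/\psi(\beta)\ge1$ for a critical law and $V(\beta)=1$ otherwise. We usually omit the argument $\beta$.

\begin{lemma}\label{lem:L2}
For every $\beta\ge1$, we have $\sup_h\E W_h^2\le CV$. The limit $W$ has mean one and is almost surely positive.
\end{lemma}

\begin{proof}
The increment $W_{h+1}-W_h$ of this martingale has variance
\[
 \Var(W_1)\bigl(\phi(2\beta)/\phi(\beta)^2\bigr)^h\le\Var(W_1)\,\phi^{-h}.
\]
So $\E W_h^2\le1+C\Var(W_1)/\psi$. As $W_1\le1/p$, this is the required bound for critical laws and for $\nu>1$. In the remaining case $N=1$ almost surely. Then $0\le\phi W_1-1\le1/p$, so that $\Var(W_1)\le(\phi-1)/p\le C\psi$. Convergence in $L^2$ gives $\E W=1$. Finally, $W=0$ forces the limits in the subtrees of two children of the root to vanish. Hence $\Pp(W=0)\le\Pp(W=0)^2$, and $\Pp(W=0)=0$.
\end{proof}

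An \emph{exploration} reveals split vectors one at a time, beginning at the root. Each later vertex is a child of an explored vertex, chosen on the basis of the splits already seen. Stop at a finite stopping time, and let $\cG$ be the information obtained. The unexplored children of explored vertices form the \emph{frontier} $\cL$. Given $\cG$, the splits and clocks in the subtrees at $v\in\cL$ are independent copies of the whole system, independent of the clocks at explored vertices. The same holds if $\cL$ is a whole generation and $\cG$ is generated by the splits in earlier generations.

In both cases $W=\sum_{v\in\cL}w_vW^v$, where $W^v$ is the martingale limit in the subtree of $v$. Thus
\begin{equation}\label{eq:cond}
 \E[W\mid\cG]=\sum_{v\in\cL}w_v,\qquad
 \Var(W\mid\cG)\le CV\sum_{v\in\cL}w_v^2 .
\end{equation}
For a finite non-empty $\cG$-measurable set $A\subset\cL$, Chebyshev's inequality for $\sum_{v\in A}W^v$ gives
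\begin{equation}\label{eq:avg}
 \Pp\bigl(W<\tfrac12|A|\min_{v\in A}w_v\bigm|\cG\bigr)\le CV/|A| .
\end{equation}

\subsection{The optimal exponent}\label{sec:scales}

For large real $a$, consider
\[
 F_a(\beta)=\frac{a\psi(\beta)}\beta+\frac{\ell(\beta-1)}2-\log\frac\beta\e,\qquad\beta\ge1 .
\]
A product of positive, non-increasing convex functions is convex, so $F_a$ is strictly convex. Let $\beta(a)$ be its minimiser and $y(a)$ its minimum. The function $f(\beta)=\psi(\beta)/\beta+|\psi'(\beta)|$ is positive and non-increasing. At $\beta=\beta(a)$, the equation $F_a'=0$ gives
\begin{equation}\label{eq:foc}
 af(\beta)=\frac{\ell\beta}2-1,\qquad
 y(a)=\ell\beta-a|\psi'(\beta)|-\log\beta-\frac\ell2 .
\end{equation}
In particular, $\beta(a)$ increases continuously to infinity.

\begin{lemma}\label{lem:scales}
For large $a$ and $\beta=\beta(a)$,
\begin{equation}\label{eq:orders}
 a|\psi'|\le C\beta,\qquad a\psi\ge c\beta,\qquad
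 c\log a\le\beta\le C\sqrt a,\qquad y(a)\asymp\beta .
\end{equation}
If $a'\sim a\to\infty$, then $\beta(a')\sim\beta$, $\psi(\beta(a'))\asymp\psi(\beta)$ and $|y(a')-y(a)|\le C|a'-a|\psi(\beta)/\beta$.
\end{lemma}

\begin{proof}
The first two bounds follow from~\eqref{eq:foc} and $f\le C\psi$. Next, $a\psi\le\ell\beta^2/2$ and~\eqref{eq:psi-lower} give $\log a\le C\beta$. Convexity gives $|\psi'|\le\ell/(\beta-1)$, so $f\le C/\beta$ and $\beta\le C\sqrt a$. The definition of $F_a$ and~\eqref{eq:foc} give $\ell\beta/3\le y(a)\le\ell\beta$.

For the second assertion we may assume that $a'\le a$, so that $\beta'=\beta(a')\le\beta$. Since $f(\beta')\ge f(\beta)$, \eqref{eq:foc} gives $\beta'\sim\beta$, and then $f(\beta')\sim f(\beta)$. The ratio $f/\psi$ is comparable to the non-increasing function $1/\beta+\phi_1/\phi_0$. Hence $\psi(\beta)\le\psi(\beta')\le C\psi(\beta)$. Finally,
\[
 0\le y(a)-y(a')\le F_a(\beta')-F_{a'}(\beta')=(a-a')\psi(\beta')/\beta' .\qedhere
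\]
\end{proof}

The function $\ell a-y(a)$ is continuous and asymptotic to $\ell a$. For large $n$, choose $a$ such that it equals $\log n$. For every $\beta>1$ we then have
\[
 -\frac{a\kappa(\beta)}\beta-\frac{\ell(\beta-1)}2+\log\frac\beta\e=\ell a-F_a(\beta)\le\log n,
\]
with equality only at $\beta(a)$. Comparing with~\eqref{eq:an}, we see that $a=a_n$ and that the minimiser there is unique. Thus
\begin{equation}\label{eq:inverse}
 \ell a_n-y(a_n)=\log n,\qquad\beta_n=\beta(a_n).
\end{equation}

\section{The martingale limit for large exponents}\label{sec:env}

\subsection{Clusters of zero displacements}

The edges with zero displacement divide the vertices into \emph{clusters}. Each cluster is a Galton--Watson tree with the bounded offspring law of $N$. The common value of $S$ on a cluster is its \emph{level}.

Explore the cluster of the root, generation by generation. Whenever a cluster is finished, explore the cluster of a frontier vertex with minimal $S$. The successive clusters are i.i.d., up to and including the first infinite one if there is one. Let $0=s_1\le s_2\le\cdots$ be their levels, and let $B_n$ be the total size of the first $n$ clusters. By construction,
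\begin{equation}\label{eq:order}
 \text{every vertex with }S(u)<s_n\text{ belongs to one of the first }n-1\text{ clusters.}
\end{equation}

For a critical law all clusters are finite. We use three classical facts about a critical Galton--Watson tree with finite positive offspring variance~\cite{AN,Kolchin}. Its height is at least $m$ with probability of order $1/m$ (Kolmogorov). On this event, the size of generation $m$ divided by $m$ converges in law to an exponential variable (Yaglom). Its total size exceeds $x$ with probability of order $x^{-1/2}$. The last fact implies that
\begin{equation}\label{eq:Bn}
 B_n=n^{2+o(1)}\qquad\text{almost surely.}
\end{equation}
Indeed, the upper bound follows from the Marcinkiewicz--Zygmund law, and the lower bound from the Borel--Cantelli lemma applied to the largest of the $n$ clusters.

\begin{lemma}\label{lem:levels}
For a critical law, almost surely $s_n\uparrow S_\infty^\star$ and $s_n=O(\log\log n)$. If $I(\infty)<\infty$, then $S_\infty^\star<\infty$ almost surely. Otherwise $s_n\sim I(\log n)$ almost surely.
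\end{lemma}

\begin{proof}
By~\eqref{eq:order}, $S_\infty^\star\ge s_n$ for all $n$. If $s=\lim s_n$ is finite, then infinitely many vertices have $S\le s$. Each generation contains finitely many of them, so $S_\infty^\star\le s$.

The splits, in the order in which they are revealed, form an i.i.d.\ sequence. For $\varrho>1$ let $n_r=\lceil\exp(\varrho^r)\rceil$. Since $g$ is non-increasing, for every $b>0$ and a suitable $r_0$,
\begin{equation}\label{eq:sum-int}
 \sum_{r\ge r_0:\,n_r\le n}g(b\varrho^r)=\frac{\log2}{\log\varrho}\,I(\log n)+O(1).
\end{equation}

\smallskip\noindent\emph{Step 1. Upper bound.}
Take $1<\varrho<2$, $\eps=(2-\varrho)/4$ and $x_r=g(\eps\varrho^r)$. Then $G(x_r)\ge n_r^{-\eps}$. A split has at most $\e^{x_r}/p\le C$ displacements in $(0,x_r]$, so it has at least one with probability at least $cn_r^{-\eps}$. By the Chebyshev inequality and the Borel--Cantelli lemma, for all large $r$ at least $n_r^{2-3\eps}\ge n_{r+1}$ of the first $\lceil n_r^{2-\eps}\rceil$ splits have such a displacement. By~\eqref{eq:Bn}, these splits belong to the first $n_r$ clusters. So there are $n_{r+1}$ clusters of level at most $s_{n_r}+x_r$, and $s_{n_{r+1}}\le s_{n_r}+x_r$. By~\eqref{eq:sum-int},
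\[
 s_n\le\frac{\log2}{\log\varrho}\,I(\log n)+O(1)=O(\log\log n).
\]

\smallskip\noindent\emph{Step 2. Lower bound.}
Now take $\varrho>2$ and $x_r=g(4\varrho^{r+1})$. A split has a displacement in $(0,x_r)$ with probability at most $\exp(-4\varrho^{r+1})$. For all large $r$, there is thus no such displacement in the first $n_{r+1}^3$ splits, which include those of the first $n_{r+1}$ clusters.

Suppose that $s_{n_{r+1}}<s_{n_r}+x_r$. Then the roots of clusters $2,\dots,n_{r+1}$ have parents with $S<s_{n_r}$. There are at most $B_{n_r}$ such parents, and hence
\[
 n_{r+1}-1\le B_{n_r}\,\e^{s_{n_r}+x_r}/p=n_r^{2+o(1)} .
\]
This fails for large $r$. Therefore $s_n\ge\frac{\log2}{\log\varrho}I(\log n)-O(1)$. Let $\varrho\to2$ in both steps.
\end{proof}

\subsection{The size of the limit}

\begin{lemma}\label{lem:W}
Let $\beta=\beta(a)\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
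\item $\Lambda(\beta)\to S_\infty^\star$ in probability in $[0,\infty]$, and $\Lambda(\beta)=O_{\Pp}(\log\beta)$.
\item For a non-critical law, $S_\infty^\star<\infty$ almost surely. For a critical law, $\Lambda(\beta)=s_{\lfloor a\rfloor}+O_{\Pp}(1)$.
\item Let $\eps>0$ and $k=\lceil\eps\beta/\psi\rceil$. With high probability, $W\ge V\exp(-\beta S_k^\star-\eps\beta/2)$.
\item $\Lambda(\beta)-\med\Lambda(\beta)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $h$, we have $W_h\le p^{-h}\e^{-(\beta-1)S_h^\star}$, and $W/W_h=O_{\Pp}(1)$ by~\eqref{eq:cond}. Hence $\Lambda\ge S_h^\star-o_{\Pp}(1)$ for every $h$. This gives the lower bounds in~(i).

\smallskip\noindent\emph{Step 1. Non-critical laws.}
Here $V=1$ and $k\to\infty$. For (i)--(iii) it is enough to show that $S_\infty^\star<\infty$ and $\Lambda\le S_\infty^\star+o_{\Pp}(1)$.

If $\nu>1$, the exploration reaches an infinite cluster after finitely many finite ones. By~\eqref{eq:order}, its level equals $S_h^\star$ for all large $h$, so $S_\infty^\star<\infty$. Its generation sizes tend to infinity. Thus the finite set $A_h=\{|v|=h:S(v)=S_h^\star\}$ satisfies $|A_h|\to\infty$ almost surely. By~\eqref{eq:avg}, $\Lambda\le S_h^\star+(h\ell+\log2)/\beta$ outside an event of probability at most $C\,\E|A_h|^{-1}$. Let $\beta\to\infty$ and then $h\to\infty$.

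If $N=1$ almost surely, the cluster of the root is a ray $(u_i)_{i\ge0}$, and $S_\infty^\star=0$. Put $b=\lceil1/\psi\rceil$ and $Y_r=W^{u_{rb}}-\phi^{-b}W^{u_{(r+1)b}}$. This is the contribution of the subtrees that leave the ray at $u_{rb},\dots,u_{(r+1)b-1}$. The $Y_r$ are therefore non-negative and i.i.d., with $\E Y_r\ge1-\e^{-1}$ and $\E Y_r^2\le C$. The Paley--Zygmund inequality gives $\Pp(Y_r\ge\frac14)\ge c$. Since $W\ge\e^{-r(1+\ell)}Y_r$ for all $r$, we obtain $1/W=O_{\Pp}(1)$.

\smallskip\noindent\emph{Step 2. Critical laws: the first tall cluster.}
Now $\psi\to0$. Let $\Delta=\inf\{x:G(x)>0\}$. If $\Delta=0$, then $\log(1/\psi)=o(\beta)$ by~\eqref{eq:psi-lower}. Choose $K=K(\beta)\to\infty$ with $K\le\log\beta$, and such that $K\log(K/\psi)=o(\beta)$ if $\Delta=0$.

Let $m=\lceil K/\psi\rceil$, and let $J$ be the index of the first cluster of height at least $m$. It is geometric with mean of order $m$. Let $R$ be the number of generations of the whole tree met by the first $J-1$ clusters. We claim that
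\begin{equation}\label{eq:R}
 \psi\cdot(R+m)=o_{\Pp}(\beta).
\end{equation}
If $\Delta=0$, bound $R$ by the sum, over these clusters, of one plus the height. Wald's identity and Kolmogorov's estimate give $\E R=O(m\log m)$, which proves the claim. If $\Delta>0$, a path from the root within these clusters visits at most $1+s_J/\Delta$ of them, so $R\le m(1+s_J/\Delta)$. Since $\log m=O(\beta)$, Lemma~\ref{lem:levels} gives $s_J=O_{\Pp}(\log\beta)$, and~\eqref{eq:R} again holds.

Stop the exploration once generation $m-1$ of cluster $J$ has been explored. Generation $m$ of this cluster is then a subset $A$ of the frontier. By Yaglom's theorem and $m/V\to\infty$, we have $|A|/V\to\infty$ in probability. The vertices of $A$ have level $s_J$ and depth at most $R+m$. By~\eqref{eq:avg} and~\eqref{eq:R},
\begin{equation}\label{eq:W-lower}
 W\ge V\exp(-\beta s_J-o_{\Pp}(\beta)).
\end{equation}
With high probability $k\ge R$, and then $S_k^\star\ge s_J$ by~\eqref{eq:order}. This proves~(iii). Since $s_J\le S_\infty^\star$, \eqref{eq:W-lower} also completes the proof of the convergence in~(i).

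\smallskip\noindent\emph{Step 3. Critical laws: comparison with the levels.}
Put $n=\lfloor a\rfloor$. By~\eqref{eq:orders}, $m=o(n)$. Hence $J\le n$ with high probability, and $\Lambda\le s_n+o_{\Pp}(1)$. After $n$ clusters have been explored, all frontier vertices have $S\ge s_n$. Their total weight is therefore at most $B_n\e^{-(\beta-1)s_n}/p$. By~\eqref{eq:cond} and Markov's inequality,
\[
 \Lambda\ge s_n-\beta^{-1}\bigl(s_n+\log B_n+O_{\Pp}(1)\bigr)=s_n-O_{\Pp}(1),
\]
where we used~\eqref{eq:Bn}, Lemma~\ref{lem:levels} and $\log n\le C\beta$. This proves~(ii) and the bound $\Lambda=O_{\Pp}(\log\beta)$.

\smallskip\noindent\emph{Step 4. Tightness.}
Fix $\eps\in(0,\frac16)$, and choose $q=q(\beta)$ with $\Pp(\Lambda<q)\le\eps\le\Pp(\Lambda\le q)$. Choose $r$ with $(1-\eps)^{2^r}\le\eps$. For some $s$, generation $r$ contains $2^r$ vertices with $S\le s$ with probability at least $1-\eps$. For each such vertex $v$ we have $\Lambda\le s+\ell r-\beta^{-1}\log W^v$. Independence of the $W^v$ gives $\Pp(q\le\Lambda\le q+s+\ell r)\ge1-3\eps$. This interval contains every median, and its length does not depend on $\beta$.
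\end{proof}

\subsection{A frontier of small weights}

For critical laws the second moment of $W$ may be of order $V\to\infty$, so a second-moment argument at the root is too weak. We will apply it below the following frontier.

\begin{lemma}\label{lem:frontier}
For every large $\beta$ there is a finite exploration whose frontier $\cL$, with total weight $\Sigma$, has the following properties as $\beta\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\max_{v\in\cL}w_v\le\Sigma/(\beta V)$, and $W/\Sigma\to1$ in probability.
\item $\max_{v\in\cL}|v|=o_{\Pp}(\beta/\psi)$.
\item For a constant $A_0\ge1$, the set $\cL'=\{v\in\cL:w_v\ge\e^{-A_0\beta}\Sigma\}$ has total weight at least $\Sigma/2$ with high probability.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.}
Put $\delta=1/(\beta V)$. At each step explore a frontier vertex of largest weight. Stop when the largest weight is at most $\delta$ times the total weight of the frontier. To see that this happens, suppose that the procedure is run forever. The total weight is a conditional expectation of $W>0$, so it has a positive limit. The largest weight tends to zero, because $w_v\le\phi^{-|v|}$ and each generation has finite total weight. Thus the procedure stops, and (i) follows from~\eqref{eq:cond}.

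The weights of the successively explored vertices are non-increasing, and one step multiplies the total weight by at most $1/p$. By considering the last step, we see that with high probability
\begin{equation}\label{eq:explored}
 w_v>p\delta\Sigma\ge p\delta W/2\qquad\text{for every explored }v.
\end{equation}

\smallskip\noindent\emph{Step 2. Depth.}
Let $k=\lceil\eps\beta/\psi\rceil$. By Lemma~\ref{lem:W}(iii), with high probability all vertices at depth $k$ satisfy
\[
 w_v\le\e^{-\beta S_k^\star-\eps\beta}\le\e^{-\eps\beta/2}W/V<p\delta W/2 .
\]
None of them is explored, which proves~(ii).

\smallskip\noindent\emph{Step 3. Very small weights.}
Let $k_0=\lceil\beta/\psi\rceil$ and $n_0=\lceil\beta^2k_0V\rceil$. In each generation $k<k_0$ with at least $n_0$ vertices, apply~\eqref{eq:avg} to the $n_0$ heaviest ones. Outside an event of probability at most $C/\beta^2$, the $n_0$th largest weight in each of these generations is at most $2W/n_0<p\delta W/2$. By~\eqref{eq:explored}, (ii) and~\eqref{eq:psi-lower}, with high probability at most $k_0n_0\le\e^{C_1\beta}$ vertices are explored.

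Take $A_0=C_1+1$ and $z=\e^{-A_0\beta}\Sigma$. For any vertex $v$,
\[
 \sum_{i:w_{vi}<z}w_{vi}\le z^{1-1/\beta}\sum_iw_{vi}^{1/\beta}\le z^{1-1/\beta}/p .
\]
By (i) and Lemma~\ref{lem:W}(i), $z^{-1/\beta}=\e^{O_{\Pp}(\log\beta)}$. Summing over the explored vertices shows that $\cL\setminus\cL'$ has total weight at most $\e^{-\beta+o_{\Pp}(\beta)}\Sigma$.
\end{proof}

\section{Height and diameter}\label{sec:height}

\subsection{The probability of an unusually tall tree}

\begin{proposition}\label{prop:tail}
Let $\beta=\beta(a)$, let $k=k(a)=o(\beta/\psi(\beta))$, and fix $A,\eps>0$. Write
\[
 Q_r(x)=\Pp\bigl(\log T_r\le\ell r-y(a)+x\bigr).
\]
There is $c_0>0$ such that, for all large $a$ and all integers $r$ with $|r-a|\le k$,
\begin{align}
 Q_r(x)&\le\e^{\beta(x+\eps)}&&(x\in\mathbb R),\label{eq:Q-upper}\\
 Q_r(x)&\ge c_0\min\{\e^{\beta(x-\eps)},1/V(\beta)\}&&(|x|\le A).\label{eq:Q-lower}
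\end{align}
\end{proposition}

\begin{proof}
By~\eqref{eq:orders}, $k=o(a)$ and $\beta=o(a)$. We will use the identity
\begin{equation}\label{eq:product}
 \log\prod_{i=1}^j\frac{L(i)}{L(\beta)}
 =\frac\ell2\bigl[\beta(\beta-1)-(\beta-j)(\beta-j-1)\bigr]
 +\sum_{i=1}^j\bigl(\psi(i)-\psi(\beta)\bigr).
\end{equation}
For $j\le\beta$ the last sum is non-negative. It is $o(\beta)$ because $\psi$ converges.

\smallskip\noindent\emph{Step 1. Upper bound.}
Write $\beta=j+\theta$ with $j=\lfloor\beta\rfloor$. Let $u_0,\dots,u_r=u$ be the path to a vertex at depth $r$. Apply~\eqref{eq:exp} to its last $j$ clocks and to its last $j+1$ clocks. A weighted geometric mean of the two bounds gives
\[
 \Pp(\tau(u)\le t\mid\cE)\le\frac{t^\beta}{j!\,(j+1)^\theta}\,\mu(u_{r-j})^\theta\prod_{i=r-j+1}^r\mu(u_i).
\]
In this product the first $r-j$ split fractions have exponent $\beta$, and the others have exponents $j,j-1,\dots,1$. Sum over $u$ and take expectations. By Stirling's formula and~\eqref{eq:product},
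\[
 \Pp(T_r\le t)\le\frac{t^\beta L(\beta)^{r}}{j!\,(j+1)^\theta}\prod_{i=1}^j\frac{L(i)}{L(\beta)}
 =\exp\bigl(\beta(\log t-\ell r+F_r(\beta))+o(\beta)\bigr).
\]
Since $F_r(\beta)=y(a)+(r-a)\psi/\beta=y(a)+o(1)$, this proves~\eqref{eq:Q-upper}.

\smallskip\noindent\emph{Step 2. Vertices of suitable mass.}
By Lemma~\ref{lem:scales}, uniformly in $r$ we have $y(r)=y(a)+o(1)$, $\beta(r)\sim\beta$ and $V(\beta(r))\asymp V(\beta)$. It therefore suffices to prove~\eqref{eq:Q-lower} when $a=r$, for arbitrary $A$ and $\eps$.

Fix $\eta\in(0,\frac14)$. Below, $C$ does not depend on $\eta$, and $r$ is large in terms of $\eta$ and $A$. Put
\[
 t=\e^{\ell r-y(r)+x},\qquad d=\lceil\eta\sqrt\beta\rceil,\qquad
 j=\lfloor\beta\rfloor-d,\qquad m=r-j-2d .
\]
By~\eqref{eq:foc} and $\beta|\psi'|\le C$, every vertex $v$ at depth $m$ satisfies
\[
 \log(t\mu(v))=\ell d-\bigl(S(v)-m|\psi'|\bigr)+O(\log\beta).
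\]
Call $v$ \emph{typical} if $\bigl|S(v)-m|\psi'|\bigr|\le\ell d/2$. For such a vertex,
\begin{equation}\label{eq:typical}
 \e^{\ell d/3}\le t\mu(v)\le\e^{2\ell d}.
\end{equation}

Let $\widehat S$ be a sum of $m$ i.i.d.\ variables with law $\e^{-\beta s}\Pi(ds)/\phi$, so that $\E\widehat S=m|\psi'|$. The expected total weight of the typical vertices is $\Pp(|\widehat S-\E\widehat S|\le\ell d/2)$. By~\eqref{eq:ratios} and~\eqref{eq:orders}, the variance $\sigma^2$ of $\widehat S$ and the sum of the third absolute central moments of its terms are at most $C\beta$. If $\sigma\le\ell d/4$, the probability is at least $3/4$ by Chebyshev's inequality. Otherwise the Berry--Esseen theorem approximates it with error $O(\eta^{-3}\beta^{-1/2})$, while $d/\sigma\ge c\eta$. In both cases it is at least some $2c_\eta>0$.

Call a typical vertex \emph{good} if $\tau(v)\le\eta t$. By~\eqref{eq:clocks} and~\eqref{eq:typical}, this has probability at least $\frac12$ given $\cE$. The total weight $W'$ of the good vertices thus satisfies
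\begin{equation}\label{eq:W'}
 \E W'\ge c_\eta,\qquad\E W'^2\le\E W_m^2\le CV .
\end{equation}

\smallskip\noindent\emph{Step 3. A path below a good vertex.}
Condition on the splits at depths less than $m$ and on the clocks at depths at most $m$. From a good vertex $v$, go $2d$ times to a child of largest mass, and call the endpoint $v'$. We require three things in succession.

First, all $2d$ displacements are zero. This has probability $\Pp(N\ge1)^{2d}=\e^{-o(\beta)}$. It implies that $\e^{-2\ell d}\le t\mu(v')\le1$ and $w_{v'}\ge\e^{-2\ell d}w_v$.

Second, each of these $2d$ vertices is filled at most $\eta t/(2d)$ after its parent. Each has rate at least $\e^{-2\ell d}/t$, so this has conditional probability at least $\e^{-6\ell d^2}$.

Third, the next $j$ balls that reach $v'$ after time $\tau(v')$ arrive within a time $(1-2\eta)t$ and form a path. They form a path when all $j$ choose the same child, the last $j-1$ choose the same child of that child, and so on. The averaged probability of this is $L(j)L(j-1)\cdots L(1)$. With $z=(1-2\eta)t\mu(v')\le1$, the third requirement therefore has conditional probability at least
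\[
 \e^{-z}\frac{z^j}{j!}\prod_{i=1}^jL(i)
 \ge\frac{z^\beta}{\e\,j!}\prod_{i=1}^jL(i)
 =w_{v'}\,\frac{(1-2\eta)^\beta\,t^\beta L(\beta)^r}{\e\,j!}\prod_{i=1}^j\frac{L(i)}{L(\beta)} .
\]
By the definition of $y(r)$,
\[
 \log\bigl(t^\beta L(\beta)^r\bigr)=\beta x-\tfrac\ell2\beta(\beta-1)+\beta\log(\beta/\e).
\]
Also $\log j!\le\beta\log(\beta/\e)+o(\beta)$ and $\beta-j\le d+1$. By~\eqref{eq:product}, the three requirements hold together with probability at least $\rho w_v$, where $\rho=\e^{\beta(x-C\eta)}$. When they do, $T_r\le t$.

\smallskip\noindent\emph{Step 4. Second moment.}
The events in Step~3 are conditionally independent for different $v$. Hence $\Pp(T_r\le t)\ge\E[1-\e^{-\rho W'}]$. Replace $\rho$ by $\rho'=\min\{\rho,\E W'/\E W'^2\}$ and use $1-\e^{-s}\ge s-s^2/2$. This gives $\Pp(T_r\le t)\ge\rho'\,\E W'/2$. Now~\eqref{eq:Q-lower} follows from~\eqref{eq:W'} once $C\eta\le\eps$.
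\end{proof}

\subsection{The first occupation time of a generation}

\begin{proposition}\label{prop:time}
Let $a\to\infty$ and $\beta=\beta(a)$, and let $h$ be integers with $h-a=o(\beta)$. Then
\[
 \log T_h=\ell h-y(a)+\Lambda(\beta)+o_{\Pp}(1).
\]
\end{proposition}

\begin{proof}
Take the exploration of Lemma~\ref{lem:frontier}, and set $t=\e^{\ell h-y(a)}\Sigma^{-1/\beta}$. Since $W/\Sigma\to1$, it is enough to show that $T_h/t\to1$ in probability. There is a deterministic $k=o(\beta/\psi)$ such that, with high probability, $\cL$ has depth at most $k$ and $\cL'$ has weight at least $\Sigma/2$. We condition on $\cG$ and work on this $\cG$-measurable event. For $v\in\cL$, define $x_v$ by
\[
 \log(t\mu(v))=\ell(h-|v|)-y(a)+x_v,
 \qquad\text{so that}\qquad
 \e^{\beta x_v}=\e^{|v|\psi}\,w_v/\Sigma .
\]
Here $0\le|v|\psi\le k\psi=o(\beta)$. Since $\psi\le\ell$, Proposition~\ref{prop:tail} applies to all the integers $r=h-|v|$. Fix $\eps>0$.

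\smallskip\noindent\emph{Step 1. Lower bound.}
Every vertex at depth $h$ has an ancestor in $\cL$. By~\eqref{eq:Q-upper},
\[
 \Pp(T_h\le\e^{-2\eps}t\mid\cG)\le\sum_{v\in\cL}Q_{h-|v|}(x_v-2\eps)\le\e^{-\eps\beta+k\psi}\longrightarrow0 .
\]

\smallskip\noindent\emph{Step 2. Upper bound.}
For $v\in\cL'$ we have $|x_v|\le A_0$ and $\beta w_v/\Sigma\le1/V$. By~\eqref{eq:Q-lower}, for large $a$ the event $\{T^v_{h-|v|}\le\e^{2\eps}t\mu(v)\}$ has conditional probability at least
\[
 c_0\min\{\e^{\eps\beta}w_v/\Sigma,\,1/V\}\ge c_0\beta w_v/\Sigma .
\]
These events are conditionally independent, so one of them occurs with probability at least $1-\e^{-c_0\beta/2}$. Let $v$ be the first successful vertex in a fixed enumeration. Then $T_h\le\tau(v^-)+\e^{2\eps}t$.

The choice of $v$ is independent of the clocks at explored vertices. Given $\cG$ and $v$, the mean of $\tau(v^-)/t$ is therefore at most $C/(t\mu(v))$. This tends to zero uniformly, because $\log(t\mu(v))\ge\ell(h-k)-y(a)-A_0\sim\ell a$. Hence $T_h\le\e^{3\eps}t$ with high probability.
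\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Height.}
Put $X_n=a_n-c_\star\Lambda(\beta_n)$. By Lemma~\ref{lem:W}, $X_n-b_n$ is tight and $b_n-a_n=O(\log\beta_n)$. Fix an integer $i$ and take $h=\lfloor b_n\rfloor-i$. Proposition~\ref{prop:time}, \eqref{eq:inverse} and $\Gamma_n/n\to1$ give
\begin{equation}\label{eq:ratio}
 \log(T_h/\Gamma_n)=\ell(h-X_n)+o_{\Pp}(1).
\end{equation}
By tightness, this also holds at the random integers $h=\lfloor X_n-\eps\rfloor$ and $h=\lfloor X_n+\eps\rfloor+1$. With~\eqref{eq:clocks}, this proves~\eqref{eq:main} and the tightness of $H_n-b_n$. Moreover,
\[
 b_n-c_\star\log n=c_\star y(a_n)+O(\log\beta_n)\asymp\beta_n,
\]
so the bounds on $b_n$ follow from~\eqref{eq:orders} and $a_n\sim c_\star\log n$.

\smallskip\noindent\emph{Step 2. Diameter.}
Let $v$ be one of the two children of the root with the largest masses. Its subtree reaches depth $h+1$ at time $E_\varnothing+T_h^v/\mu(v)$. For $h=\lfloor b_n\rfloor-i$, \eqref{eq:ratio} shows that $T_h^v/n\to0$ in probability if first $n\to\infty$ and then $i\to\infty$. In this double limit, both subtrees reach depth $h+1$ before $\Gamma_n$ with probability tending to one. Hence $D_n\ge2b_n-O_{\Pp}(1)$. The other bound follows from $D_n\le2H_n$.
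\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Part~(i) follows from~\eqref{eq:main} and Lemmas~\ref{lem:levels} and~\ref{lem:W}. In the setting of part~(ii), the same lemmas give $S_\infty^\star=\infty$ and $\Lambda(\beta_n)=(1+o_{\Pp}(1))I(\log a_n)$. Finally, $I(\log a_n)=I(\log\log n)+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dst}]
Here $W=1$, so $H_n=\lfloor a_n+o_{\Pp}(1)\rfloor$. Write $a=a_n$ and $\beta=\beta_n$. By~\eqref{eq:inverse},
\begin{equation}\label{eq:expand}
 a=x+\frac{a\psi(\beta)}{\ell\beta}+\frac{\beta-1}2+\frac{1-\log\beta}\ell .
\end{equation}

If $\nu\ge2$, then $\psi-\alpha\ell$ and $\psi'$ are exponentially small in $\beta$. By~\eqref{eq:foc}, $\beta=\sqrt{2\alpha a}+O(1)$, and so $a\psi/(\ell\beta)+\beta/2=\sqrt{2\alpha a}+o(1)$. It follows that $a-x\sim\sqrt{2\alpha x}$ and $\sqrt{2\alpha a}=\sqrt{2\alpha x}+\alpha+o(1)$. This gives~\eqref{eq:dst2}.

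If $\nu=1$, then $\psi\sim\omega\e^{-\Delta\beta}$ and $|\psi'|\sim\Delta\psi$. By~\eqref{eq:foc}, $a\psi/(\ell\beta)\to1/(2\Delta)$. Hence
\[
 \Delta\beta=\log\frac{2\Delta\omega x}\ell-\log\beta+o(1),\qquad
 \log\beta=\log\frac{\log x}\Delta+o(1).
\]
Substitution in~\eqref{eq:expand} gives~\eqref{eq:dst1}.

Each Lempel--Ziv phrase is the shortest non-empty prefix of the unread text that is not yet a phrase. The first $n-1$ phrases and the empty word therefore form a digital search tree with $n$ vertices. The number of phrases in $m$ letters is $(1+o_{\Pp}(1))\mathsf hm/\log m$; see~\cite{ZL,JS}. The height is monotone in $n$. By~\eqref{eq:inverse} and Lemma~\ref{lem:scales}, $a_{n'}-a_n\to0$ whenever $n'\sim n$. The last assertion follows.
\end{proof}

\section{Poisson approximation}\label{sec:poisson}

\subsection{An estimate in a fixed environment}

In this subsection the masses are deterministic. We assume only that $\mu(\varnothing)=1$, $\sum_i\mu(ui)=\mu(u)$ and $\mu(ui)\le p\mu(u)$ for some $p<1$. Formulas~\eqref{eq:clocks} and~\eqref{eq:exp} remain valid, and constants depend only on $p$. Let $Z_h(t)=\#\{|u|=h:\tau(u)\le t\}$. Its mean is $\lambda_h(t)\le t$.

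\begin{proposition}\label{prop:poisson}
If $2\le r\le h$ and $t\mu_{h-r}^\star\le r^2$, then
\[
 d_{\mathrm{TV}}\bigl(Z_h(t),\Poi(\lambda_h(t))\bigr)\le\frac{C\lambda_h(t)}r,
 \qquad
 \bigl|\Pp(T_h>t)-\e^{-\lambda_h(t)}\bigr|\le\frac{C\log r}r .
\]
\end{proposition}

\begin{proof}
The distance is always at most $\lambda_h(t)$, so we may assume that $r$ is large. Let $\mathcal C$ be the set of vertices $v$ of depth at most $h$ that satisfy $t\mu(v)\le(h-|v|)^2$ while no strict ancestor does. Every vertex at depth $h$ has exactly one ancestor $v\in\mathcal C$, and $r_v=h-|v|\ge r$. The variables
\[
 Z^v=\#\{u\succeq v:|u|=h,\ \tau(u)-\tau(v^-)\le t\},\qquad v\in\mathcal C,
\]
are independent, and their sum $Z'$ is at least $Z_h(t)$.

\smallskip\noindent\emph{Step 1. The clocks before $\mathcal C$.}
If $v\ne\varnothing$, then $t\mu(v^-)>(r_v+1)^2$. So $\E\tau(v^-)\le Ct/(r_v+1)^2$ by~\eqref{eq:clocks}. For $u\succeq v$ at depth $h$, the second inequality in~\eqref{eq:exp} gives
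\[
 \frac{\Pp(\tau(u)\le t)}{\Pp(\tau(u)-\tau(v^-)\le t)}
 \ge\E\bigl[(1-\tau(v^-)/t)_+^{r_v+1}\bigr]\ge1-\frac Cr .
\]
Therefore $\E[Z'-Z_h(t)]\le C\lambda_h(t)/r$.

\smallskip\noindent\emph{Step 2. One subtree.}
Let $w\succeq v$ with $|w|<h$. Let $Y_w$ be the expected number of descendants $u$ of $w$ at depth $h$ with $\tau(u)-\tau(w)\le t$. Every descendant of $v$ at depth $h-1$ has mass at most $r_v^2p^{r_v-1}/t$. By~\eqref{eq:exp}, $Y_w\le t\mu(w)$ if $|w|=h-1$, and $Y_w\le\sum_ut^2\mu(u)\mu(u^-)$ otherwise. In both cases $Y_w\le r_v^4p^{r_v-1}$.

If $u\ne u'$ have last common ancestor $w$, then $\tau(u')-\tau(w)$ is independent of the clocks on the path to $u$. Summing over $u$ and over the $r_v$ possible vertices $w$ gives
\[
 \E[Z^v(Z^v-1)]\le r_v^5p^{r_v-1}\,\E Z^v,\qquad\E Z^v\le Y_v\le r_v^4p^{r_v-1}.
\]
Comparison with a Bernoulli variable of the same mean shows that
\[
 d_{\mathrm{TV}}(Z^v,\Poi(\E Z^v))\le\E[Z^v(Z^v-1)]+(\E Z^v)^2\le C\,\E Z^v/r .
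\]
Summing over $v$ and using Step~1 proves the first bound. The second follows if $\lambda_h(t)\le\log r$. Otherwise, decrease $t$ until $\lambda_h(t)=\log r$. By monotonicity, both $\Pp(T_h>t)$ and $\e^{-\lambda_h(t)}$ are at most $C(\log r)/r$ at the original time.
\end{proof}

\subsection{Two-point concentration}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
A finite-energy source satisfies $\mu(ui)\le p\mu(u)$ with $p=1/(1+\gamma)$. So Proposition~\ref{prop:poisson} applies, given $\cE$, in both settings.

\smallskip\noindent\emph{Step 1. The difference $H_n-k_n$ diverges.}
For split trees this follows from $k_n\le\lceil c_\star\log n\rceil$ and Theorem~\ref{thm:main}.

For a source with $b$ letters, fix integers $r,K\ge1$ and put $h=k_n+r$. Then $h\to\infty$ and $n\mu_h^\star\ge b^{-r-1}$. In a most probable word of length $h$, change the $i$th letter, for each $i\le h-K$ separately. We obtain $h-K$ words with distinct prefixes of length $h-K$. Each has mass at least $c_r/n$, where $c_r=\gamma b^{-r-1}$.

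For each of these words $u$, consider the event that the last $K$ terms of $\tau(u)$ add up to at most $n/4$. These events are independent, and their probabilities are bounded below uniformly in $n$. With high probability one of them occurs. The choice of the first successful word is independent of the clocks at depths at most $h-K$. Its remaining terms thus have a sum with conditional mean at most $np^K/(c_r(1-p))$. By Markov's inequality, $\limsup_n\Pp(T_h>n/2)\le4p^K/(c_r(1-p))$. Letting $K\to\infty$ gives $\Pp(H_n\ge k_n+r)\to1$.

\smallskip\noindent\emph{Step 2. Return to $n$ balls.}
Let $t_\pm=n\pm n^{2/3}$, so that $t_-\le\Gamma_n\le t_+$ with high probability. By~\eqref{eq:exp}, $\lambda_h(t_+)/\lambda_h(t_-)\to1$ uniformly for $h\le n^{1/4}$. For larger $h$, we have $\lambda_h(t_+)\le t_+^2p^{h-1}\to0$ uniformly. If $r\ge2$ and $h\ge k_n+r$, then $t_\pm\mu_{h-r}^\star\le2\le r^2$. By~\eqref{eq:clocks} and Proposition~\ref{prop:poisson}, the difference in~\eqref{eq:poisson} is then at most $C(\log r)/r+o(1)$, uniformly in $h$ and in the environment.

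Since $\Pp(\tau(ui)\le n\mid\cE)\le n\mu(ui)\,\Pp(\tau(u)\le n\mid\cE)$,
\begin{equation}\label{eq:drop}
 \lambda_{h+1}(n)\le n\mu_h^\star\,\lambda_h(n)\le p^{h-k_n}\lambda_h(n),\qquad h\ge k_n .
\end{equation}
Both terms in~\eqref{eq:poisson} are therefore non-decreasing in $h\ge k_n$. The supremum is thus at most $\Pp(H_n<k_n+r\mid\cE)+C(\log r)/r+o(1)$. Step~1 now gives~\eqref{eq:poisson}.

\smallskip\noindent\emph{Step 3. Two values.}
By Step~1 and~\eqref{eq:poisson}, $\lambda_{k_n+r}(n)\to\infty$ in probability for every fixed $r\ge0$. Hence $h_n-k_n\to\infty$ in probability. On $\{h_n>k_n\}$, the definition of $h_n$ and~\eqref{eq:drop} give
\[
 \lambda_{h_n+1}(n)^2\le p^{h_n-k_n},\qquad
 \lambda_{h_n-1}(n)^2\ge p^{-(h_n-1-k_n)} .
\]
By~\eqref{eq:poisson}, both $\Pp(H_n\ge h_n+1)$ and $\Pp(H_n<h_n-1)$ tend to zero.
\end{proof}

\end{document}
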